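\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\usepackage{mathtools,tikz}

\newcommand{\N}{\mathbb{N}}
\newcommand{\atoms}{\text{\sc Atoms}}
\newcommand{\FMA}{\mathsf{FMA}}
\newcommand{\CFG}{\mathsf{CFG}}
\newcommand{\Par}[1]{\text{\sc Par}(#1)}
\newcommand{\at}[1]{\text{\sc at}(#1)}
\newcommand{\cnt}[1]{\text{\sc cnt}(#1)}
\newcommand{\Out}[1]{\text{\sc Out}(#1)}
\newcommand{\Bal}{\text{\sc Bal}}
\newcommand{\All}{\text{\sc All}}
\newcommand{\num}{\operatorname{num}}
\newcommand{\letter}[1]{\langle #1\rangle}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\pN}{\mathsf{N}}
\newcommand{\pD}{\mathsf{D}}
\newcommand{\pA}{\mathsf{A}}
\newcommand{\pB}{\mathsf{B}}
\newcommand{\pC}{\mathsf{C}}
\newcommand{\Ltree}{L_{\mathrm{tree}}}

\hideLIPIcs
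\nolinenumbers
\title{Computational Power of Parikh Images of Languages over Infinite Alphabets}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Computational Power of Parikh Images}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Automata over infinite objects}
\keywords{Parikh image, register automata, register grammars, undecidability}

\begin{document}
\maketitle

\begin{abstract}
Over a finite alphabet, the commutative images of context-free languages are
semilinear, and so are their intersections and projections. Over infinite
alphabets, grammars with registers are known to have more commutative images
than automata with registers. We show that the difference is as large as it
can be.

Every equivariant recursively enumerable set of data vectors is a projection
of the intersection of a linear set with the commutative image of a
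two-register context-free grammar. Hence emptiness of intersections of
commutative images, recently proved decidable for register automata, is
undecidable for one fixed two-register grammar and a given two-register
automaton.

For automata with any number of registers we prove a form of Parikh's theorem:
periods have bounded size, and bases have size linear in the number of atoms.
It follows that every vector in the image can be merged onto boundedly many
atoms without leaving the image, and that the label counts of intersections
are effectively semilinear. Finally, we answer a question of Danieli by
showing that the star-height of the commutative image of a one-register
automaton is not computable. Having star-height one is $\Sigma^0_2$-complete,
and universality of the image is undecidable.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s: intro}

\emph{Finite-memory automata}~\cite{KF94} and \emph{finite-memory context-free
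grammars}~\cite{CK98} extend the classical models to an infinite set of atoms.
They keep finitely many atoms in registers and compare atoms only for equality.

Parikh's theorem~\cite{Parikh66} says that, over a finite alphabet, regular and
context-free languages have the same commutative images, namely the semilinear
sets. Much of its use comes from the closure of these sets under intersection
and projection~\cite{GS66}. With the order of letters retained, one
intersection and one homomorphism turn context-free languages into all
recursively enumerable languages~\cite{GGH67}. With the order forgotten, the
same operations stay within Presburger arithmetic.

Hofman, Juzepczuk, Lasota, and Pattathurajan~\cite{HJLP21} began the study of
commutative images over infinite alphabets. They introduced rational sets of
data vectors, proved rationality for one-register automata and binary
one-register grammars, and conjectured it in general. Danieli~\cite{Dan26a}
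refuted the conjecture and found a three-register grammar whose image is not the
image of any automaton. The same paper bounds the star-height for one-register
automata by two and asks whether it can be computed.

These results leave open whether the algorithmic content of Parikh's theorem
survives. For automata an important part does: Guttenberg, Kami\'nski, and
Lasota~\cite{GKL26} proved that emptiness of an intersection of commutative
images is decidable. We show that grammars behave in the opposite way, and we
give a structural reason for the good behaviour of automata.

Our results are as follows.
\begin{enumerate}
\item One intersection and one projection turn the commutative images of
two-register grammars into \emph{all} equivariant recursively enumerable sets of
data vectors. Thus the theorem of~\cite{GGH67} holds over infinite alphabets even
after the order of letters is forgotten.
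\item Emptiness of the intersection of two commutative images is undecidable,
already for a fixed two-register grammar and a given two-register automaton.
The grammar cannot have fewer registers.
\item The image of every automaton is a union of linear sets with bounded
periods, in which a vector with $n$ atoms needs a base of size $O(n)$ only.
As a consequence, the label counts of intersections of such images are
effectively semilinear. For two-register grammars, by the first result, their
projections are arbitrary recursively enumerable sets.
\item For one-register automata, universality of the commutative image is
$\Pi^0_1$-complete and star-height one is $\Sigma^0_2$-complete. This settles the
decision problem posed in the concluding section of~\cite{Dan26a}.
\end{enumerate}

The third result implies the decidability theorem of~\cite{GKL26} quoted above.
We claim no novelty for that consequence, and we make no claim about how our
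proof relates to theirs.

The closest negative result is Danieli's proof that reachability in data vector
addition systems is undecidable~\cite{Dan26b}. It first forces a supply of
distinct atoms and then simulates a counter machine, and we take the same two
steps. There the supply depends on the condition that no prefix of a run removes
an absent token. A commutative image does not see prefixes. All we can impose is
one system of homogeneous linear equations, the same for every atom, and such
equations remain true when atoms are identified. We obtain distinct atoms from
an extremal property of perfect binary trees. Chains of blocks that share atoms,
and trees whose nodes inherit atoms, were used for the separations
in~\cite{Dan26a}.

For the third result we use the sunflower lemma~\cite{ER60} and a counting
argument of Eisenbrand and Shmonin~\cite{ES06}. For the fourth we encode
multiplication by multiplicities, as Piskac and Kuncak did for quantified
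multiset constraints~\cite{PK08}, and adapt the reduction scheme of
Greibach~\cite{Gre68}.

\section{Preliminaries}\label{s: prelim}

Our conventions follow~\cite{HJLP21,Dan26a}.
\begin{itemize}
\item $\atoms$ is a countably infinite set, identified with $\N$ in statements
about computability.
\item Alphabets have the form $H\times\atoms$, for a finite set $H$ of
\emph{labels}. Letters are written $\letter{h,a}$.
\item Semilinear subsets of $\N^k$ are called \emph{Presburger sets}. They are
exactly the sets definable in Presburger arithmetic, effectively~\cite{GS66}.
\end{itemize}

\subsection{Data words and vectors}

A \emph{data vector over $H$} is a function $v:H\times\atoms\to\N$ with finitely
many nonzero values. We write it as a formal sum of letters. Its \emph{column}
at an atom $a$ is $v[a]=(v(h,a))_{h\in H}\in\N^H$. Its \emph{atoms} and its
\emph{label count} are
\[
 \at v=\{a:v[a]\ne\zero\},\qquad \cnt v=\sum_a v[a]\in\N^H .
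\]
We write $|v|_h$ for the entry of $\cnt v$ at $h$ and $|v|=\sum_h|v|_h$ for the
\emph{size} of $v$. The \emph{projection} $v|_{H'}$ to $H'\subseteq H$ erases the
letters with other labels. A map $f:\atoms\to\atoms$, injective or not, acts by
\[
 f(v)=\sum_{h,a}v(h,a)\,\letter{h,f(a)} .
\]
It preserves label counts. All these operations extend to sets of vectors.

The \emph{Parikh vector} of a word counts its letters. The \emph{Parikh image},
or \emph{commutative image}, $\Par L$ of a language $L$ is the set of Parikh
vectors of its words.

\subsection{Rational sets of data vectors}

A finite set $S\subseteq\atoms$ \emph{supports} an object if every permutation of
$\atoms$ fixing $S$ pointwise fixes the object. Objects supported by $\emptyset$
are \emph{equivariant}. A set is \emph{orbit-finite} if, for some finite $S$, it
consists of finitely many orbits of these permutations. A finitely supported set
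of data vectors is orbit-finite exactly when the sizes of its members are
bounded~\cite[Lemma~1]{HJLP21}.

We write $X+Y$ for the set of sums $x+y$ with $x\in X$, $y\in Y$, and $X^\ast$ for
the set of finite sums of members of $X$. \emph{Rational sets} are built from
singletons by sum, star, and finitely supported unions over orbit-finite index
sets. The \emph{star-height} of a rational set is the least nesting depth of
stars needed to define it. Sets of star-height at most one are
\emph{semi-linear}. By~\cite[Proposition~9]{HJLP21}, they are the sets with a
\emph{linear form}
\begin{equation}\label{eq: linear form}
 \bigcup_{i\in I}\,g_i+P_i^\ast ,
\end{equation}
where $I$ is orbit-finite, the family $(g_i,P_i)_{i\in I}$ is finitely supported,
each $g_i$ is a vector, and each $P_i$ is an orbit-finite set of vectors. A set
$g+P^\ast$ of this kind is \emph{linear}, with \emph{base} $g$ and \emph{periods} $P$.

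\section{Finite-memory models and the main theorems}\label{s: models}

\subsection{Automata and grammars}

An \emph{$r$-register finite-memory automaton} ($\FMA_r$) has finitely many states
and a finite set $D$ of constant atoms. A \emph{configuration} is a state together
with an $r$-tuple of pairwise distinct atoms. There are an initial configuration,
a set of accepting states, and finitely many rules $s\xrightarrow{h,\varphi}s'$.
Here $\varphi$ is a Boolean combination of equalities between the old register
values, the input atom, the new register values, and constants. Each assignment
satisfying $\varphi$ gives a \emph{transition} between two configurations that reads
one letter with label $h$. The automaton \emph{does not guess} if every new register
value is an old one, a constant, or the input atom.

In an \emph{$r$-register context-free grammar} ($\CFG_r$), each nonterminal carries an
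$r$-tuple of pairwise distinct atoms. A production replaces a nonterminal by a
sequence of letters and nonterminals, subject to a Boolean combination of
equalities between all the atoms involved. Derivations begin at a start symbol
with a prescribed tuple. An $\FMA_r$ can be read as a right-linear $\CFG_r$.

These are the models of~\cite{Dan26a}. We omit the subscript when $r$ is
arbitrary, and write $\Par\bA$ and $\Par\bG$ for the Parikh images of the languages of
an automaton $\bA$ and a grammar $\bG$.

\subsection{Main results}

Let $P$ be a finite set of \emph{places} and $P^\pm=\{+\mathsf p,-\mathsf p:\mathsf p\in P\}$.
For a vector $v$ over $H\cup P^\pm$, the \emph{charge} of $\mathsf p$ at an atom $a$ is
$v(+\mathsf p,a)-v(-\mathsf p,a)$. A vector, or a word, is \emph{balanced} if all its
charges are zero. The balanced vectors form the linear set
\[
 \Bal=\Bigl(\bigcup_{a\in\atoms}
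 \{\letter{+\mathsf p,a}+\letter{-\mathsf p,a}:\mathsf p\in P\}
 \cup\{\letter{h,a}:h\in H\}\Bigr)^\ast ,
\]
which is the Parikh image of a one-register automaton.

\begin{theorem}\label{t: re}
For every finite $H$ there are a set $P$ of $|H|+6$ places and a grammar
$\bG_H\in\CFG_2$ such that the following are equivalent for every equivariant set
$X$ of data vectors over $H$.
\begin{enumerate}
\item $X$ is recursively enumerable.
\item $X=(\Par\bG\cap\Bal)|_H$ for some $\bG\in\CFG_2$ with labels $H\cup P^\pm$.
\item $X=(\Par{\bG_H}\cap\Par\bA)|_H$ for some $\bA\in\FMA_2$.
\end{enumerate}
Both $\bG$ and $\bA$ can be computed from a program enumerating $X$.
\end{theorem}

In particular, every recursively enumerable $R\subseteq\N^H$ is the set of label
counts of such a projection: take $X=\{v:\cnt v\in R\}$.

\begin{theorem}\label{t: undecidable}
There is a grammar $\bG_\emptyset\in\CFG_2$ such that it is undecidable, given
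$\bA\in\FMA_2$, whether $\Par{\bG_\emptyset}\cap\Par\bA=\emptyset$. It is also undecidable
whether a given two-register grammar with six places generates a balanced word.
\end{theorem}

The second problem is integer reachability for data vector addition systems
under the control of a register grammar. Under the control of a register
automaton it is decidable~\cite{GKL26}.

Images of automata need not be rational~\cite{Dan26a}. The next theorem shows that
Parikh's theorem holds for them once the base may grow with the number of atoms.

\begin{theorem}\label{t: parikh}
From $\bA\in\FMA$ one can compute a constant $C$ with the following property. For
every $v\in\Par\bA$ with $n$ atoms there are vectors $g,p_1,\ldots,p_s$ such that
\[
 v\in g+\{p_1,\ldots,p_s\}^\ast\subseteq\Par\bA,
 \qquad |g|,\,s\le C(n+1),\qquad |p_j|\le C\quad(1\le j\le s).
\]
\end{theorem}

\begin{theorem}\label{t: folding}
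Let $\bA_1,\ldots,\bA_k\in\FMA$ and $X=\Par{\bA_1}\cap\cdots\cap\Par{\bA_k}$. One can
compute $N$ such that for every $v\in X$ there is a map $f:\atoms\to\atoms$ with
$f(v)\in X$ and $|\at{f(v)}|\le N$. Moreover, $\cnt X$ is a Presburger set, and it
can be computed from the automata.
\end{theorem}

\Cref{tab: summary} compares the models. Our last two theorems show that the
positive results do not extend to questions involving a complement.

\begin{theorem}\label{t: universality}
It is $\Pi^0_1$-complete to decide whether the Parikh image of a one-register
automaton that does not guess contains all data vectors. The same holds for sets
given by rational expressions of star-height one.
\end{theorem}

So inclusion and equality of these images are undecidable. Universality of the
\emph{language} of such an automaton is decidable~\cite{KF94,DL09}. Here forgetting
the order of letters turns a decidable problem into an undecidable one.

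\begin{theorem}\label{t: star height}
It is $\Sigma^0_2$-complete to decide whether the Parikh image of a one-register
automaton has star-height one. This holds also for automata that do not guess.
\end{theorem}

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.15}
\caption{Intersecting a Parikh image with the image of an automaton.}
\label{tab: summary}
\begin{tabular}{@{}lll@{}}
\hline
Model & Projected label counts & Emptiness\\
\hline
Finite alphabets & Presburger~\cite{Parikh66,GS66} & decidable\\
$\FMA$ & Presburger (\Cref{t: folding}) & decidable~\cite{GKL26}\\
Any fixed $\CFG_1$ & Presburger (\Cref{c: one register}) & decidable (\Cref{c: one register})\\
One fixed $\CFG_2$ & all r.e.\ sets (\Cref{t: re}) & undecidable (\Cref{t: undecidable})\\
\hline
\end{tabular}
\end{table}

\subsection{Organization of the paper}

\Cref{s: trees} constructs the grammar that forces distinct atoms, and
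\Cref{s: re} uses it to prove \Cref{t: re,t: undecidable}. \Cref{s: parikh} proves
\Cref{t: parikh} by recolouring runs. \Cref{s: folding} derives \Cref{t: folding}
and shows that two registers are necessary in the first two theorems.
\Cref{s: star} proves \Cref{t: universality,t: star height}. We close with open
questions in \Cref{s: conc}.

\section{A two-register grammar that forces distinct atoms}\label{s: trees}

\subsection{Coloured trees}

A \emph{tree} is a finite, possibly empty, binary tree in which each node may have
a left child and may have a right child. The \emph{left flank} of a node $u$ is the
nearest ancestor that has $u$ in its right subtree. The \emph{right flank} of $u$ is
the nearest ancestor that has $u$ in its left subtree. Either flank may be missing.
The \emph{degree} of $u$ is the number of nodes of which $u$ is a flank.

\begin{definition}
A \emph{coloured tree} $T$ is a tree with an atom, called its colour, at each node,
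such that no node has the colour of one of its flanks. We write $\num_T(a)$ for the
number of nodes of colour $a$ and $\deg_T(a)$ for the sum of their degrees.
\end{definition}

\begin{example}\label{e: perfect}
Let $a_1,\ldots,a_t$ be distinct. Take the perfect tree with $2^t-1$ nodes, and give
colour $a_i$ to the nodes at height $i$, where leaves have height one. Flanks are
proper ancestors, so this is a coloured tree. A node at height $i$ is a flank of the
$i-1$ nodes on the rightmost path of its left subtree, of the $i-1$ nodes on the
leftmost path of its right subtree, and of no others. Hence
\[
 \num_T(a_i)=2^{t-i},\qquad \deg_T(a_i)=2(i-1)\,2^{t-i}.
\]
\Cref{fig: perfect} shows the case $t=3$.
\end{example}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.1cm,y=.9cm,
  v/.style={draw,circle,inner sep=1.5pt,font=\small}]
\foreach \x in {1,3,5,7} \node[v] (n\x) at (\x,0) {$a_1$};
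\foreach \x in {2,6} \node[v] (n\x) at (\x,1) {$a_2$};
\node[v] (n4) at (4,2) {$a_3$};
\draw (n1)--(n2)--(n3) (n5)--(n6)--(n7) (n2)--(n4)--(n6);
\draw[dashed] (n3)--(n4)--(n5);
\end{tikzpicture}
\caption{A perfect coloured tree. Dashed lines lead to flanks other than the parent.}
\label{fig: perfect}
\end{figure}

Let $\pN$ and $\pD$ be places. The language $\Ltree$ is generated by the
two-register grammar with nonterminals $S$ and $T_{\lambda\rho}$, for
$\lambda,\rho\in\{0,1\}$, and productions
\begin{align*}
 S(x',y')&\to T_{00}(x,y) &&(x\ne y),\\
 T_{\lambda\rho}(x,y)&\to\varepsilon,\\
 T_{\lambda\rho}(x,y)&\to
 \letter{+\pN,z}\,\letter{+\pD,x}^\lambda\,\letter{+\pD,y}^\rho\;
 T_{\lambda1}(x,z)\,T_{1\rho}(z,y) &&(z\ne x,\ z\ne y).
\end{align*}

\begin{lemma}\label{l: tree image}
$\Par\Ltree$ consists of the vectors
$v_T=\sum_a\bigl(\num_T(a)\letter{+\pN,a}+\deg_T(a)\letter{+\pD,a}\bigr)$, where $T$
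ranges over the coloured trees.
\end{lemma}
\begin{proof}
The applications of the last production form a tree. Colour each of them by its
value of $z$. By induction from the root, a node expanding $T_{\lambda\rho}(x,y)$ has a
left flank exactly when $\lambda=1$, and this flank has colour $x$. The same holds for
the right flank, $\rho$, and $y$. So the tree is a coloured tree. Each node emits one
letter $+\pN$ for itself and one letter $+\pD$ for each of its flanks, which gives
$v_T$. Conversely, every coloured tree arises in this way when the first production
chooses two atoms that are not among its colours.
\end{proof}

\subsection{Peeling off a colour}

\begin{lemma}\label{l: peeling}
Let $T$ be a coloured tree with $2n-1$ nodes, where $n\ge1$, and let $a$ be an atom.
\begin{enumerate}
\item $\num_T(a)\le n$.
\item If $\num_T(a)=n$ and $\deg_T(a)=0$, then deleting the nodes of colour $a$ leaves a
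coloured tree, and the degree of every remaining node drops by exactly two.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the nodes $1,\ldots,2n-1$ from left to right, that is, in in-order. Let
$u<2n-1$. If $u$ has a right child, then $u$ is the left flank of $u+1$. Otherwise $u+1$
is the right flank of $u$. Thus consecutive nodes have different colours. It follows
that at most $n$ nodes have colour $a$, with equality only if these are the odd nodes.

A node is a flank of each of its children, so nodes of degree zero are leaves. In
the second part we therefore delete exactly the odd nodes, and they are leaves. The
remaining nodes keep their ancestors and hence their flanks. The flanks of a leaf $u$
are $u-1$ and $u+1$, as far as these exist. So each even node is a flank of exactly
two deleted nodes.
\end{proof}

\subsection{Linear equations that imply distinctness}

Suppose that a list of atoms $a_1,\ldots,a_t$ assigns a number of nodes $n_i$ and a
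total degree $d_i$ to each position $i$. In \Cref{e: perfect} these numbers satisfy
$2n_{i+1}=n_i$ and $2d_{i+1}=d_i+2n_i$. Balance can impose these recurrences only after
summing over all positions that carry the same atom. The next lemma shows that this
is enough. The first atom already needs as many nodes as one colour can have, so it
cannot occur again. Then its equations are exact, its nodes can be peeled off, and
the argument repeats.

\begin{lemma}\label{l: rigidity}
Let $T$ be a coloured tree and $a_1,\ldots,a_t$ atoms, and put $I_a=\{i:a_i=a\}$. Let
$n_1,\ldots,n_t\ge1$ and $d_1,\ldots,d_{t+1}\ge0$ be integers with $d_1=0$, and put
$n_{t+1}=\frac12$. Suppose that for every atom $a$,
\begin{align}
 \num_T(a)&=\sum_{i\in I_a}n_i,\label{eq: N}\\
 \deg_T(a)&=\sum_{i\in I_a}d_i,\label{eq: D}\\
 0&=\sum_{i\in I_a}(n_i-2n_{i+1}),\label{eq: A}\\
 0&=\sum_{i\in I_a}(d_i+2n_i-2d_{i+1}).\label{eq: B}
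\end{align}
Then $a_1,\ldots,a_t$ are pairwise distinct.
\end{lemma}
\begin{proof}
We prove the following for $i=1,\ldots,t+1$ by induction.
\begin{enumerate}[(a)]
\item $I_{a_j}=\{j\}$ for all $j<i$.
\item Deleting the nodes of colours $a_1,\ldots,a_{i-1}$ leaves a coloured tree $T_i$, in
which every node has degree $2(i-1)$ less than in $T$.
\item $d_i=2(i-1)n_i$.
\end{enumerate}
Statement (a) for $i=t+1$ is the lemma.

\emph{Base.} For $i=1$ take $T_1=T$ and recall that $d_1=0$.

\emph{Step.} Assume the statements for some $i\le t$. By (a), the sets $I_a$ with
$a\notin\{a_1,\ldots,a_{i-1}\}$ partition $\{i,\ldots,t\}$. Put $m=n_{i+1}+\cdots+n_t$.
Summing~\eqref{eq: A} over these atoms gives $(n_i+m)-2m-1=0$, so $m=n_i-1$.
Summing~\eqref{eq: N} over them shows that $T_i$ has $n_i+m=2n_i-1$ nodes.

By (a), the colour $a_i$ has not been deleted. So \Cref{l: peeling}
and~\eqref{eq: N} give
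\[
 n_i\ \ge\ \num_{T_i}(a_i)=\num_T(a_i)=\sum_{j\in I_{a_i}}n_j .
\]
Since $i\in I_{a_i}$ and every $n_j$ is positive, $I_{a_i}=\{i\}$ and
$\num_{T_i}(a_i)=n_i$. This proves (a) for $i+1$.

The equations for $a_i$ now have one summand each. By~\eqref{eq: D}, (b), and (c),
\[
 \deg_{T_i}(a_i)=d_i-2(i-1)n_i=0 .
\]
The second part of \Cref{l: peeling} gives (b) for $i+1$. Finally, \eqref{eq: A}
and~\eqref{eq: B} give $n_i=2n_{i+1}$ and
$d_{i+1}=\frac12d_i+n_i=i\,n_i=2i\,n_{i+1}$, which is (c) for $i+1$.
\end{proof}

\begin{remark}\label{r: honest}
For all distinct $a_1,\ldots,a_t$, the hypotheses hold for the tree of
\Cref{e: perfect} with $n_i=2^{t-i}$ and $d_i=2(i-1)2^{t-i}$, for $1\le i\le t+1$. Note that
$d_{t+1}=t$ is an integer, and that every summand in~\eqref{eq: A} and~\eqref{eq: B} is zero.
\end{remark}

\section{Two-register grammars define all recursively enumerable sets}\label{s: re}

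\subsection{Counter machines with output}

Fix $H$, and a set $J\supseteq H$ of $|H|+2$ \emph{counters}. A \emph{machine} $\bM$ is a finite
directed graph with an initial and a final vertex. Each edge $e$ has an \emph{effect}
$\delta_e\in\{-1,0,1\}^J$ and a set $Z_e\subseteq J$ of counters tested for zero. Some edges
are marked as \emph{emitting}.

A \emph{computation} is a path $e_1\cdots e_t$, $t\ge1$, from the initial to the final
vertex, with vectors $\kappa_1,\ldots,\kappa_{t+1}\in\N^J$ such that
\begin{gather}
 \kappa_1=\kappa_{t+1}=\zero,\qquad
 \kappa_i(j)=0\quad(1\le i\le t,\ j\in Z_{e_i}),\label{eq: tests}\\
 \kappa_{i+1}=\kappa_i+\delta_{e_i}\quad(1\le i\le t).\label{eq: steps}
\end{gather}
Let $\Out\bM$ be the set of all vectors
\begin{equation}\label{eq: output}
 \sum_{i:\ e_i\text{ is emitting}}\ \sum_{h\in H}\kappa_i(h)\,\letter{h,a_i}
\end{equation}
obtained from a computation and pairwise distinct atoms $a_1,\ldots,a_t$.

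\begin{lemma}\label{l: machine}
Every equivariant recursively enumerable set $X$ of data vectors over $H$ equals
$\Out\bM$ for a machine $\bM$ computable from a program enumerating $X$.
\end{lemma}
\begin{proof}
By equivariance, membership of $v$ in $X$ depends only on the list of nonzero columns of
$v$, in any order. The lists that belong to members of $X$ form a recursively enumerable
set. A counter machine can guess a number encoding a list and verify that it is in this
set. For each entry in turn, it writes the entry to the counters in $H$, takes an emitting
edge, and resets these counters. At the end it empties all counters. The counters outside
$H$ can be simulated by two counters~\cite[Chapter~14]{Min67}.
\end{proof}

\subsection{The chain language}

Take the $|H|+6$ places $P=\{\pN,\pD,\pA,\pB\}\cup\{\pC_j:j\in J\}$. For an integer $k$, let
$\letter{k\mathsf p,a}$ be the word of $|k|$ copies of $\letter{+\mathsf p,a}$ if $k\ge0$, and of
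$\letter{-\mathsf p,a}$ otherwise. A word of the \emph{chain language} $L_{\bM}$ is determined by
\begin{itemize}
\item a path $e_1\cdots e_t$, $t\ge1$, from the initial to the final vertex of $\bM$,
\item atoms $a_1,\ldots,a_t$ with $a_i\ne a_{i+1}$,
\item integers $n_1,\ldots,n_t\ge1$ and $d_1,\ldots,d_{t+1}\ge0$ with $d_1=0$,
\item vectors $\kappa_1,\ldots,\kappa_{t+1}\in\N^J$ satisfying~\eqref{eq: tests}, but not
necessarily~\eqref{eq: steps}.
\end{itemize}
The word is $\bsigma_1\cdots\bsigma_t\bsigma_{t+1}$, where for $i\le t$
\begin{align*}
 \bsigma_i={}&\bigl(\letter{-\pN,a_i}\letter{+\pA,a_i}\letter{+2\pB,a_i}
                 \letter{-2\pA,a_{i-1}}\bigr)^{n_i}\;
  \bigl(\letter{-\pD,a_i}\letter{+\pB,a_i}\letter{-2\pB,a_{i-1}}\bigr)^{d_i}\\
 &\prod_{j\in J}\Bigl(\bigl(\letter{+\pC_j,a_i}\letter{-\pC_j,a_{i-1}}\,o_{i,j}\bigr)^{\kappa_i(j)}
   \letter{\delta_{e_i}(j)\pC_j,a_i}\Bigr),\\
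 \bsigma_{t+1}={}&\letter{-\pA,a_t}\letter{-2\pB,a_t}^{d_{t+1}}.
\end{align*}
Letters with the nonexistent atom $a_0$ are omitted, and the product follows a fixed order
of $J$. The word $o_{i,j}$ is $\letter{j,a_i}$ if $e_i$ is emitting and $j\in H$, and is empty
otherwise.

\begin{lemma}\label{l: chain}
$L_{\bM}$ is recognized by an $\FMA_2$ computable from $\bM$.
\end{lemma}
\begin{proof}
While reading $\bsigma_i$, the automaton holds $a_{i-1}$ and $a_i$ in its registers. Its state
records $e_i$, whether $i=1$, and the position within the displayed expression. Each exponent
occurs once, so each power is read by a loop. A loop is omitted when its exponent is required
to be zero. Since $n_i\ge1$, the first letter of $\bsigma_i$ carries $a_i$, which is stored when
this letter is read. For $i=1$ the other register keeps an initial value different from $a_1$.
\end{proof}

\begin{lemma}\label{l: simulation}
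$\bigl(\Par{\Ltree\,L_{\bM}}\cap\Bal\bigr)|_H=\Out\bM$.
\end{lemma}
\begin{proof}
Consider a word of $\Ltree$ with vector $v_T$, followed by a word of $L_{\bM}$ with the data
above. Its projection to $H$ is~\eqref{eq: output}. Put $I_a=\{i:a_i=a\}$ and $n_{t+1}=\frac12$.

The letters carrying an atom $a$ in the chain come from the factors $\bsigma_i$ and
$\bsigma_{i+1}$ with $i\in I_a$. Adding them up, the charges of $\pN,\pD,\pA,\pB$ at $a$ vanish
exactly when \eqref{eq: N}, \eqref{eq: D}, \eqref{eq: A}, \eqref{eq: B} hold, respectively. The
letter $\letter{-\pA,a_t}$ accounts for the term $2n_{t+1}=1$. The charges of the places $\pC_j$
at $a$ vanish exactly when
\begin{equation}\label{eq: C}
 \sum_{i\in I_a}(\kappa_i+\delta_{e_i}-\kappa_{i+1})=\zero .
\end{equation}

If the word is balanced, then $a_1,\ldots,a_t$ are pairwise distinct by \Cref{l: rigidity}.
So~\eqref{eq: C} becomes~\eqref{eq: steps}. We have a computation, and the projection is in
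$\Out\bM$.

Conversely, take a computation and distinct atoms $a_1,\ldots,a_t$. Choose $T$, $n_i$, and $d_i$
as in \Cref{r: honest}. Then \eqref{eq: N}--\eqref{eq: B} and~\eqref{eq: C} hold. The resulting
word is balanced and projects to~\eqref{eq: output}.
\end{proof}

\begin{proof}[Proof of \Cref{t: re}]
Derivations and runs can be enumerated, so each of the last two conditions implies the first.
Let $X$ be recursively enumerable, and take $\bM$ from \Cref{l: machine}. By \Cref{l: chain}, the
language $\Ltree\,L_{\bM}$ is generated by a two-register grammar. \Cref{l: simulation} gives the
second condition.

For the third, let $\bG_H$ generate the words of $\Ltree$ followed by any sequence of letters
$\letter{h,a}$ with $h\in H$ and pairs $\letter{+\mathsf p,a}\letter{-\mathsf p,a}$ with
$\mathsf p\in P\setminus\{\pN,\pD\}$. Let $\bA$ recognize $L_{\bM}$ with the labels $-\pN$ and $-\pD$
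renamed to $+\pN$ and $+\pD$. The vector of a renamed chain word is in $\Par{\bG_H}$ exactly when
its projection to $\{+\pN,+\pD\}$ is some $v_T$ and the charges of all other places vanish. This
says that the original chain word is balanced by some word of $\Ltree$. So
\Cref{l: simulation} applies again.
\end{proof}

\begin{proof}[Proof of \Cref{t: undecidable}]
Take $H=\emptyset$. Given a Turing machine, let $X=\{\zero\}$ if it halts and $X=\emptyset$
otherwise. A program enumerating $X$ is computable from the machine. Apply \Cref{t: re}.
\end{proof}

\section{A Parikh theorem for finite-memory automata}\label{s: parikh}

\subsection{Proof idea}

The classical proof shortens a long run by removing a short cycle. With $n$ atoms and $r$
registers there can be about $n^r$ configurations, so a long run need not contain any short
cycle. We create one. Two stored atoms that are read equally often with each label can be
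exchanged without changing the Parikh vector, provided that no inequality test is violated. Once
the length of the run exceeds a fixed multiple of $n$, boundedly many such exchanges make two
nearby configurations equal.

\subsection{Threads}

Fix $\bA\in\FMA_r$, with $H\neq\emptyset$, and put $K=2r+1$. Add the initial register values to
the constants $D$. Record in the state which registers hold which constants, and split each rule
according to the equalities that hold between its atoms. This gives the following normal form,
with the same language.

Each state in the finite set $Q$ has an arity of at most $r$, and the initial state has arity
zero. A configuration is a state with a tuple of that many distinct atoms outside $D$. A rule has
at most $K$ variables. It specifies a source state and a target state, each with a tuple of
distinct variables, and a letter $\letter{h,y}$, where $y$ is a variable or a constant. Its
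transitions are obtained by assigning pairwise distinct atoms outside $D$ to its variables.

Consider a run with \emph{steps} $1,\ldots,L$ and configurations $c_0,\ldots,c_L$. Its \emph{cuts}
are $1,\ldots,L-1$, where cut $u$ lies between steps $u$ and $u+1$ and has configuration $c_u$. At
each cut $u$, link the $j$th target variable of step $u$ to the $j$th source variable of step
$u+1$, for every $j$. A \emph{thread} is a maximal chain of linked occurrences of variables. We use
the following terms.
\begin{itemize}
\item A thread \emph{occupies} an interval of steps, whose size is its \emph{length}. At most $K$
threads occupy any step. Two threads \emph{meet} if they occupy a common step.
\item A thread \emph{crosses} cut $u$ if it occupies steps $u$ and $u+1$. The threads crossing $u$
correspond to the registers of $c_u$.
\item The \emph{colour} of a thread is the atom assigned to its variables.
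\item The \emph{weight} of a thread is the vector in $\N^H$ counting the labels of the letters that
use its variables.
\end{itemize}
Any colouring by atoms outside $D$ in which distinct threads that meet have different colours
gives a run with the same rules. This run is accepting if the original one is. In its Parikh
vector, the column of an atom $a\notin D$ is the total weight of the threads of colour $a$. The
columns of constants do not depend on the colouring.

\begin{lemma}\label{l: few colours}
Every word accepted by $\bA$ has an accepting run in which at most $K$ colours do not occur in the
word. These may be taken from any set of $K$ atoms outside $D$ that do not occur in the word.
\end{lemma}
\begin{proof}
Threads whose colours do not occur in the word have weight zero. Recolour them greedily with the
$K$ given atoms, in the order of their first steps. Each meets at most $K-1$ earlier threads,
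because all of these occupy its first step.
\end{proof}

\subsection{Creating a short cycle}

By the sunflower lemma~\cite{ER60}, there is a computable function $\operatorname{sf}$ such that
every list of $\operatorname{sf}(p,m)$ sets of size at most $p$ has $m$ entries whose pairwise
intersections are all equal. The list may contain repetitions, since $m$ equal sets have this
property.

\begin{lemma}\label{l: cycle}
There are computable constants $B$ and $C_0$ with the following property. Let a run of length $L$
have its colours in a finite set $U$, and let $F$ be a set of its cuts. If $L\ge C_0(|U|+|F|+1)$,
then the run can be recoloured within $U$ so that
\begin{enumerate}
\item its Parikh vector and its configurations at the cuts in $F$ are unchanged,
\item two different cuts at distance at most $B$ have equal configurations, and neither they nor
any cut between them belongs to $F$.
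\end{enumerate}
\end{lemma}
\begin{proof}
For $\ell\ge1$ define
\begin{align*}
 \omega(\ell)&=(\ell+1)^{|H|}, &
 m_1(\ell)&=(2\ell K+1)^K(K^2\ell+2),\\
 m_2(\ell)&=\operatorname{sf}(2\ell K,m_1(\ell)), &
 m_3(\ell)&=|Q|\,(2K+\omega(\ell))^K\,m_2(\ell).
\end{align*}
Threads of length at most $\ell$ have at most $\omega(\ell)$ different weights. Put $\ell_0=1$ and
$\ell_{i+1}=4(K+1)\,m_3(\ell_i)$ for $0\le i\le K$. This sequence is increasing. Let
\[
 B=\ell_{K+1},\qquad C_0=4(K+1)B^3\omega(B)+1 .
\]

\emph{Choosing a scale.} At most $K$ threads cross a given cut. So one of the $K+1$ intervals
$(\ell_i,\ell_{i+1}]$ contains the length of none of them. Fix an $i$ that has this property for at
least $(L-1)/(K+1)$ cuts, and call those cuts \emph{regular}. Put $\ell=\ell_i$ and $b=\ell_{i+1}$, and
drop the argument $\ell$ from $\omega,m_1,m_2,m_3$. Call a thread \emph{short} if its length is at most
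$\ell$ and \emph{long} if it exceeds $b$. Every thread crossing a regular cut is short or long.

\emph{Choosing donors.} Consider the short threads that cross no cut in $F$. For each combination of
a weight and a colour occurring among them, select one such thread and call it a \emph{donor}. There
are at most $\omega|U|$ donors.

The \emph{vicinity} of a cut $u$ consists of the steps from $u-\ell+1$ to $u+\ell$. It contains all
steps of every short thread crossing $u$. Call $u$ \emph{blocked} if its vicinity contains a step
occupied by a donor, or a step whose number is in $F$. At most
$2\ell(\ell\omega|U|+|F|)$ cuts are blocked. Suppose that $u$ is not blocked. Then $u\notin F$ and no
donor crosses $u$. Moreover, a short thread crossing $u$ crosses no cut in $F$, so there is a donor
with its weight and colour.

\emph{Choosing a window.} Divide the cuts into \emph{windows} of $b$ consecutive cuts, the last
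possibly shorter. Since $L-1\ge b$, there are at most $2(L-1)/b$ windows. The windows containing a
blocked cut cover at most
\[
 2b\ell^2\omega\,(|U|+|F|)\le\frac{L-1}{2(K+1)}
\]
cuts. The other windows therefore contain at least $(L-1)/(2(K+1))$ regular cuts. One of them, $W$,
contains at least $b/(4(K+1))=m_3$ regular cuts.

Let $u_0$ and $u_1$ be the first and last cuts of $W$. A long thread crossing a cut of $W$ occupies
step $u_0$ or step $u_1$. So there are at most $2K$ such threads.

\emph{Choosing similar cuts.} The \emph{signature} of a regular cut in $W$ records its state and, for
each register, either the long thread in it or the weight of the short thread in it. There are at
most $|Q|(2K+\omega)^K$ signatures. Hence $m_2$ regular cuts of $W$ have the same signature.

Let $V(u)$ be the set of colours of the threads that occupy a step in the vicinity of $u$. It has at
most $2\ell K$ elements. By the sunflower lemma, we can keep $m_1$ of our cuts so that
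$V(u)\cap V(u')$ is the same set $Z$ for any two of them. Among these, we can keep $K^2\ell+2$ cuts that
agree on which registers hold an element of $Z$, and on the element held in each. Let $R$ be the set
of the remaining registers. A long thread crossing one of the kept cuts crosses all of them, so its
colour is in $Z$. Thus at every kept cut the registers in $R$ contain short threads.

Fix a kept cut $u$. For $j\in R$, let $w_j$ and $z_j$ be the weight and colour of the thread in
register $j$ at $u$, and let $\eta_j$ be the donor with this weight and colour. Let $Y$ be the set of
colours of all threads occupying a step of some $\eta_j$. Then $|Y|\le K^2\ell$. The sets
$V(u')\setminus Z$ of the other $K^2\ell+1$ kept cuts $u'$ are pairwise disjoint, so one of them avoids
$Y$. Fix this $u'$. For $j\in R$, let $\theta_j$ be the thread in register $j$ at $u'$ and $z_j'$ its
colour. The weight of $\theta_j$ is $w_j$, and
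\begin{equation}\label{eq: avoid}
 z_j\in V(u)\setminus V(u'),\qquad z_j'\in V(u')\setminus(V(u)\cup Y).
\end{equation}

\emph{Exchanging colours.} For all $j\in R$ simultaneously, give $\theta_j$ the colour $z_j$ and $\eta_j$
the colour $z'_j$. By~\eqref{eq: avoid}, and because registers hold distinct atoms, these $2|R|$
colours are pairwise distinct. So the $2|R|$ threads are distinct, and no two of them receive the same
colour. An unchanged thread meeting $\theta_j$ has its colour in $V(u')$, which does not contain $z_j$.
An unchanged thread meeting $\eta_j$ has its colour in $Y$, which does not contain $z_j'$. Hence the new
colouring gives a run.

Colours were exchanged between threads of equal weight, so the Parikh vector is unchanged. No
recoloured thread crosses a cut in $F$. No donor crosses $u$ or $u'$, and no $\theta_j$ crosses $u$ since
$z_j'\notin V(u)$. Thus $c_u$ is unchanged, and $c_{u'}$ changes exactly by receiving $z_j$ in each
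register $j\in R$. Now $c_u=c_{u'}$. Both cuts lie in $W$, which has at most $B$ cuts and none from $F$.
\end{proof}

\subsection{Linear bases and bounded periods}

A \emph{cycle} is a nonempty sequence of consecutive transitions from a configuration back to itself.

\begin{lemma}\label{l: presentation}
There is a computable $C$ with the following property. Every $v\in\Par\bA$ with $n$ atoms is the Parikh
vector of a run obtained from an accepting run of length at most $C(n+1)$ by inserting copies of at
most $C(n+1)$ cycles. Each of these cycles has length at most $C$ and starts at a configuration of the
short run.
\end{lemma}
\begin{proof}
By \Cref{l: few colours}, $v$ has an accepting run with colours in a set $U$ of size at most $n+K$. A
\emph{presentation} of $v$ consists of an accepting run $\rho$, cycles $\pi_1,\ldots,\pi_s$ of length at most
$B$, and integers $k_1,\ldots,k_s\ge1$. We require that all their atoms lie in $U\cup D$, that each $\pi_j$
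starts at the configuration of some cut of $\rho$, and that
\[
 v=\Par\rho+k_1\Par{\pi_1}+\cdots+k_s\Par{\pi_s}.
\]
There is a presentation with $s=0$. Choose one in which $\rho$ is shortest and, subject to this, $s$ is
least.

We bound $s$ by the argument of~\cite{ES06}. Put $m=|H|(n+K+|D|)$ and $y=s/m$, and suppose that
$y\ge10B$. The sum of any subfamily of the vectors $\Par{\pi_j}$ has size at most $sB$ and is supported on
a fixed set of at most $m$ letters. The number of such vectors is at most
\[
 \binom{sB+m}{m}\le\bigl(3(yB+1)\bigr)^m\le\bigl(3(y^2/10+1)\bigr)^m<2^{ym}=2^s .
\]
So two different subfamilies have the same sum, and we may take them disjoint. Both are nonempty,
because every cycle reads a letter. Let $k$ be the least multiplicity in the first. Subtract $k$ from all
multiplicities in the first and add $k$ to all multiplicities in the second. This yields a presentation
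with fewer cycles, a contradiction. Hence $s<10Bm$.

For each $\pi_j$ choose a cut of $\rho$ with its starting configuration, and let $F$ be the set of these
cuts. Suppose that $\rho$ has length at least $C_0(|U|+s+1)$. Recolour it by \Cref{l: cycle}. The steps
between the two cuts given by the lemma form a cycle of length at most $B$. Remove them from the run and
add this cycle to the list. Its starting configuration still occurs at a cut, and so do the
configurations at $F$. This is a presentation with a shorter run, again a contradiction.

Thus both $s$ and the length of $\rho$ are bounded by a computable multiple of $n+1$.
\end{proof}

\begin{proof}[Proof of \Cref{t: parikh}]
Let $g$ be the Parikh vector of the short run and $p_1,\ldots,p_s$ those of the cycles. Each cycle can be
inserted any number of times.
\end{proof}

\begin{example}\label{e: Y}
The linear bound on the base is optimal. Over the labels $\mathsf m,\mathsf f$, let
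\[
 Y=\{y:\ y(\mathsf f,a)>0\text{ implies }y(\mathsf m,a)>0\text{ for every }a\}.
\]
This is the image of $\bigl(\bigcup_a\letter{\mathsf m,a}\letter{\mathsf f,a}^\ast\bigr)^\ast$, a language
recognized with one register and without guessing. Let $v$ have $n$ atoms, each with one letter
$\mathsf m$ and more than $C$ letters $\mathsf f$. Suppose that $v\in g+\{p_1,\ldots,p_s\}^\ast\subseteq Y$ with
all $|p_j|\le C$. If $g(\mathsf m,a)=0$ for an atom $a$ of $v$, then $g(\mathsf f,a)=0$, and every period
containing $\letter{\mathsf f,a}$ contains $\letter{\mathsf m,a}$. Such periods are used only once in total, so
$v(\mathsf f,a)\le C$, which is false. Hence $|g|\ge n$.
\end{example}

\section{Merging atoms in Parikh images of automata}\label{s: folding}

\begin{proof}[Proof of \Cref{t: folding}]
First let $k=1$, and use the normal form of \Cref{s: parikh}. Let $v\in\Par{\bA_1}$ have $n$ atoms. By
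\Cref{l: presentation}, $v$ has an accepting run with at most $(C+C^2)(n+1)$ \emph{different} transitions.
Each involves at most $K$ atoms outside $D$. Compute $N\ge|D|$ such that
\[
 \binom{n-|D|}{2}>K^2(C+C^2)(n+1)\qquad\text{for all }n>N .
\]
If $n>N$, then two different atoms $a,b\in\at v\setminus D$ never occur in the same transition of this run.
Replace $b$ by $a$ throughout. The assignment in each transition remains injective, so we obtain an
accepting run. Its vector has $n-1$ atoms. Repeat until at most $N$ atoms remain, and let $f$ be the
composition of the replacements.

For general $k$, give the automata disjoint copies of the labels and let $\bA$ recognize the concatenation
of their languages. This construction is effective~\cite{KF94,KZ10}. Write $v^{(i)}$ for the $i$th copy of
$v$. Then $v\in X$ exactly when $v^{(1)}+\cdots+v^{(k)}\in\Par\bA$. The case already proved, applied to this
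sum, gives a single map $f$ with $f(v)\in X$ and $|\at{f(v)}|\le N$.

Now let $D$ contain the constants and initial values of all the automata, and fix a set $E\supseteq D$ of
$|D|+N$ atoms. The set $X$ is supported by $D$, and maps on atoms preserve label counts. Hence
\[
 \cnt X=\cnt{\{v\in X:\at v\subseteq E\}}.
\]
By \Cref{l: few colours}, the words over $H\times E$ accepted by $\bA_i$ have runs within one computable
finite set of configurations. So they form an effectively regular language. By Parikh's theorem, its image
is a computable Presburger subset of $\N^{H\times E}$. Intersect these $k$ sets and sum over $E$ to obtain
$\cnt X$.
\end{proof}

It follows that one register does not suffice in \Cref{t: re,t: undecidable}.

\begin{corollary}\label{c: one register}
Fix $\bG\in\CFG_1$. For every $\bA\in\FMA$, the set $\cnt{\Par\bG\cap\Par\bA}$ is Presburger. There is an
algorithm that computes it from $\bA$, and so decides emptiness of the intersection.
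\end{corollary}
\begin{proof}
The Parikh image of every one-register grammar is rational~\cite{Dan26a}, and every rational set is the
Parikh image of an automaton~\cite{HJLP21}. Fix such an automaton for $\bG$ and apply \Cref{t: folding}.
\end{proof}

\begin{remark}
The grammar of \Cref{s: trees} violates \Cref{t: folding} directly. Let $T$ be the perfect tree with
distinct colours $b_1,\ldots,b_t$, and suppose that $f(v_T)=v_{T'}$ for a coloured tree $T'$. Then $T'$, the
atoms $a_i=f(b_i)$, and the numbers in \Cref{r: honest} satisfy the hypotheses of \Cref{l: rigidity}. So $f$
is injective on the $t$ atoms of $v_T$. As $t$ is arbitrary, $\Par\Ltree$ is not the image of an automaton. In
particular, the separation of~\cite{Dan26a} holds with two registers.
\end{remark}

\section{The star-height for one-register automata is not computable}\label{s: star}

\subsection{Testing one atom}

\begin{lemma}\label{l: one atom}
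For a Presburger set $S\subseteq\N^H\times\N^H$, let
\[
 E(S)=\{\zero\}\cup\{v:(v[a],\cnt v)\in S\text{ for some }a\in\at v\}.
\]
Then $E(S)$ is semi-linear, and it is the Parikh image of a one-register automaton that does not guess.
The expression and the automaton can be computed from $S$.
\end{lemma}
\begin{proof}
The set $\{(p,q):p\ne\zero,\ (p,p+q)\in S\}$ is Presburger. Write it as a finite union of sets
$(p_0,q_0)+\{(p_1,q_1),\ldots,(p_s,q_s)\}^\ast$. In each of them $p_0\ne\zero$. Let $V_a(p,q)$ be the orbit-finite
set of vectors $v$ with $v[a]=p$ and $\cnt v=p+q$. These sets satisfy
$V_a(p,q)+V_a(p',q')=V_a(p+p',q+q')$. So $E(S)$ is the union of $\{\zero\}$ and the finitely many sets
\[
 \bigcup_{a\in\atoms}\Bigl(V_a(p_0,q_0)+\bigl(V_a(p_1,q_1)\cup\cdots\cup V_a(p_s,q_s)\bigr)^\ast\Bigr).
\]
The automaton chooses one of these sets. Since $p_0\ne\zero$, it can begin with a letter carrying $a$ and
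store this atom. Afterwards it only needs to test whether input atoms are equal to $a$.
\end{proof}

\subsection{Encoding Diophantine equations}

A \emph{system} $\Phi$ is a finite set of equations $x=1$, $x+y=z$, and $x\cdot y=z$ over variables ranging over
$\N$. We assume that it includes an equation of the first kind and has a distinguished variable $x_1$. Let
$W_\Phi$ be the set of values of $x_1$ in solutions. By the Davis--Putnam--Robinson--Matiyasevich
theorem~\cite{Mat93}, from a program enumerating a set $W\subseteq\N$ one can compute $\Phi$ with $W_\Phi=W$.

Let $H_\Phi$ consist of the variables and of two labels $\mathsf s_e,\mathsf t_e$ for each product equation $e$.
A vector $u$ over $H_\Phi$ is a \emph{code} if
\begin{enumerate}
\item the numbers $|u|_x$ satisfy the equations of the first two kinds,
\item for each product equation $e$, say $x\cdot y=z$, we have $|u|_{\mathsf s_e}=|u|_x$ and
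$|u|_{\mathsf t_e}=|u|_z$, and for every atom $a$
\[
 \bigl(u(\mathsf s_e,a),u(\mathsf t_e,a)\bigr)\in\{(0,0),\,(1,|u|_y)\}.
\]
\end{enumerate}
The second condition gives $|u|_z=|u|_x\cdot|u|_y$. So the numbers $|u|_x$ of a code form a solution.
Conversely, every solution has a code: for each product equation, give the pair $(1,y)$ to $x$ distinct
atoms.

\begin{proof}[Proof of \Cref{t: universality}]
The zero vector is not a code. A nonzero vector fails to be a code exactly when its label count violates a
linear equation, or one of its nonzero columns violates the displayed condition. Both are Presburger
conditions on $(u[a],\cnt u)$. So the vectors that are not codes form a set $E(S)$, which contains all vectors
exactly when $W_\Phi=\emptyset$. \Cref{l: one atom} gives $\Pi^0_1$-hardness for both kinds of input.

For the upper bound, membership of a given vector is decidable. For an automaton, try all orderings of its
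letters. For an expression, see the end of the next proof.
\end{proof}

\subsection{Star-height one}

\begin{proof}[Proof of \Cref{t: star height}]
We reduce from finiteness of a recursively enumerable set, which is $\Sigma^0_2$-complete~\cite{Soa87}. Let $\Phi$
be a system and $Y$ the set from \Cref{e: Y}. Write each vector over $H_\Phi\cup\{\mathsf m,\mathsf f\}$ as $u+y$,
where $u$ is over $H_\Phi$ and $y$ is over $\{\mathsf m,\mathsf f\}$. Let $\All$ be the set of all vectors over
$H_\Phi$, and put
\[
 X_0=\{u+y:\ u\text{ is not a code, or }|y|>|u|_{x_1}\},\qquad X=X_0\cup(\All+Y).
\]
As in the previous proof, $X_0$ has the form $E(S)$. Hence $X$ is the image of a one-register automaton that
does not guess and is computable from $\Phi$. The sizes of its members are unbounded, so its star-height is
not zero. We show that $X$ is semi-linear exactly when $W_\Phi$ is finite.

\emph{Suppose that $W_\Phi$ is finite}, with upper bound $\beta$. Every $u+y\notin X_0$ has $|y|\le\beta$, so
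\[
 X=X_0\cup\bigl(\All+\{y\in Y:|y|\le\beta\}\bigr).
\]
The last set of vectors is orbit-finite, and $X_0$ and $\All$ are semi-linear. Thus $X$ is semi-linear.

\emph{Suppose that $W_\Phi$ is infinite} and that $X$ has a linear form~\eqref{eq: linear form}. The index set has
finitely many orbits. So there is $N$ such that all bases and periods have size at most $N$, and each $P_i$ has
a support of size at most $N$. For distinct atoms $b_0,\ldots,b_N$ put
\[
 y=\sum_{j=0}^N\bigl(\letter{\mathsf m,b_j}+(2N+1)\letter{\mathsf f,b_j}\bigr)\in Y .
\]
Choose a code $u$ with $|u|_{x_1}\ge|y|$. Codes are closed under permutations, so we may assume that no $b_j$
occurs in $u$. Since $u+y\in X$, we have $u+y=g_i+p_1+\cdots+p_s$ for some $i$ and $p_1,\ldots,p_s\in P_i$.

Let $S_i$ be a support of $P_i$ of size at most $N$, and choose $b\in\{b_0,\ldots,b_N\}\setminus S_i$. At most one of
$p_1,\ldots,p_s$ contains $\letter{\mathsf m,b}$. This period and $g_i$ together contain at most $2N$ copies of
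$\letter{\mathsf f,b}$. So some period $p$ in the sum contains $\letter{\mathsf f,b}$ but not $\letter{\mathsf m,b}$.

Let $\pi$ transpose $b$ with an atom $b'\notin S_i\cup\at{u+y}$. Then $\pi(p)\in P_i$. Replacing $p$ by $\pi(p)$ in
the sum gives a vector $u'+y'\in X$. Since $b$ does not occur in $u$, we have $u'=u$. Also $|y'|=|y|$, so
$u'+y'\notin X_0$. But $y'$ contains $\letter{\mathsf f,b'}$ and not $\letter{\mathsf m,b'}$, so $y'\notin Y$. This
contradicts $u'+y'\in X$.

For the upper bound, observe that a linear form has a finite description. It consists of a support $S$ and
one representative $(g,P)$ of each orbit of pairs, where $P$ is given by a support and representatives of its
orbits. Membership of $v$ in the described set is decidable. Indeed, the atoms of $g$ and of the support of $P$
can be placed relative to $S\cup\at v$ in finitely many ways, and $v$ has finitely many decompositions into
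nonzero summands. Thus $\Par\bA$ is semi-linear exactly when there exists a description that agrees with
$\Par\bA$ on all vectors, a $\Sigma^0_2$ condition. Star-height zero means that the lengths of accepted words are
bounded. This is decidable by checking for a useful cycle in the state graph of the normal form of
\Cref{s: parikh}, since every path of rules can be coloured.
\end{proof}

The image of a one-register automaton has star-height at most two~\cite{Dan26a}. So the set $X$ above has
star-height one if $W_\Phi$ is finite, and exactly two otherwise.

\section{Concluding remarks}\label{s: conc}

\Cref{t: undecidable} uses six places. Four force distinct atoms and two hold the counters. We do not know the
least number of places for which balanced words of register grammars are undecidable. In particular, the case
of one place is open.

The algorithm in \Cref{c: one register} depends on the grammar. It becomes uniform if the translation from
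one-register grammars to automata is effective, which we have not verified. We have also made no attempt to
optimize the constants in \Cref{t: parikh,t: folding}.

Finally, the reductions in \Cref{s: star} use several labels. It remains open whether universality and
star-height are decidable for one-register automata with a single label and no constants.

\end{document}
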